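# Cumulative aging of interacting superspins at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** The effect of temperature changes on $N$ interacting Ising superspins is studied for thermally activated dynamics. It is proved that states aged at $T_1$ and $T_2$ with the same value of $T\ln(t/\tau_0)$ differ in total variation by at most $2(N+W/T)^{3/2}|\ln(T_1/T_2)|$. Here $W$ is the range of the interaction energy and $T$ is the lower temperature. The bound holds for all interactions, all energy barriers and all waiting times. Aging is therefore cumulative, with a transient at most linear in $\Delta T$, in every isolated domain much smaller than $(T/\Delta T)^{2/(3d)}$. The exponent is optimal: a short-range model reaches it while its equilibrium states are still indistinguishable. For macroscopic samples, rejuvenation is shown to require a correspondingly large dynamic length, and it is excluded for small $\Delta T$ in two explicit regimes.

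## I. Introduction

An aged spin glass can respond to a temperature change as if it had never been aged [1]. This rejuvenation is usually ascribed to temperature chaos, the reorganization of the equilibrium state beyond an overlap length [2].

Jönsson, Yoshino, Mamiya and Takayama [3] found no rejuvenation in a superspin glass of Fe$_3$N nanoparticles. For shifts of up to 4 K near 40 K, aging for a time $t_{\rm w}$ at $T_1$ acted as aging at $T_2$ for the time

$$t_{\rm eff}=\tau_0\,(t_{\rm w}/\tau_0)^{T_1/T_2}, \tag{1}$$

apart from a transient proportional to $\Delta T$. They explained this within the droplet picture, assuming that aging is cumulative on lengths below the overlap length.

Simulations have since detected temperature chaos out of equilibrium [4] and related it to rejuvenation [5]; see Ref. [6] for a review. Rejuvenation without chaos has also been reported [7]. The scaling with $T\ln(t/\tau_0)$ expressed by Eq. (1) is classical for independent particles [8], and it has been observed in simulations with dipolar interactions [9].

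General results are more limited. Large-deviation theory selects the variable $T\ln t$ when $T\to0$ in a fixed landscape [10]. At finite temperature, the general perturbation bounds that apply to a temperature change grow with the number of spin flips [11] or with the equilibration time [12]. Both are enormous in a glass. We know of no earlier bound on the error of Eq. (1) that is uniform in time and in the barriers.

In this article we prove such a bound and show that its dependence on size is optimal. No droplet or mean-field assumption is made.

## II. Background

We set $k_{\rm B}=1$ and $\beta=1/T$. A configuration $\sigma\in\{\pm1\}^N$ has an arbitrary energy $E(\sigma)$. We write $W=\max E-\min E$ and choose the zero of energy so that $|E|\le W/2$. The size of the system enters through

$$\Lambda=N+\beta W\ge1 .$$

For bounded short-range couplings $W=O(N)$. The same holds for the full dipolar interaction between non-overlapping, uniformly magnetized spheres. Indeed, that interaction differs by a constant from the stray-field energy, which lies between $0$ and $(\mu_0/2)\int M^2$.

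Two configurations that differ by one spin form an edge $e=(\sigma,\sigma')$. The flip rate is

$$w(\sigma\to\sigma')=\tau_0^{-1}k_e(\beta)\,e^{-\beta[B_e-E(\sigma)]}. \tag{2}$$

Both $B_e$ and $k_e$ are the same in the two directions. The energies $B_e$ are **arbitrary real numbers**. The smooth prefactor is required to satisfy

$$\tfrac12e^{-\beta W/2}\le k_e\le e^{\beta W/2},\qquad |\partial_\beta\ln k_e|\le W/2 . \tag{3}$$

The choice $k_e=1$ gives Arrhenius hopping over saddles of energy $B_e$. The choice $k_e=[e^{\beta E(\sigma)}+e^{\beta E(\sigma')}]^{-1}$, with $B_e=K_iV_i$ for a flip of particle $i$, gives heat-bath dynamics with flip times $\tau_i=\tau_0e^{\beta K_iV_i}$. Any polydispersity is allowed.

We fix an arbitrary initial distribution $p_0$ and denote by $P_T(t)$ the distribution after aging for a time $t$ at $T$. States are compared through

$${\rm dist}(p,q)=\tfrac12\|p-q\|_1=\tfrac12\sum_\sigma|p(\sigma)-q(\sigma)| .$$

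Averages of an observable with $|f|\le1$ differ by at most $2\,{\rm dist}$. The distance cannot increase when both states undergo the same evolution.

We need one known type of estimate, which bounds the response to a change of barriers by the dissipation. It belongs to the family of thermodynamic uncertainty and response relations [13–15], and we include a proof of the form used here.

Put $\tau_0=1$, and fix $T$, $t$ and $f$ with $|f|\le1$. Let $\mathcal L$ be the generator, $\pi$ the Gibbs distribution, and $\langle p,f\rangle=\sum_\sigma p(\sigma)f(\sigma)$. For $0\le s\le t$ define

$$p_s=P_T(s),\qquad u_s=e^{(t-s)\mathcal L}f ,$$

so that $|u_s|\le1$ and $\partial_su_s=-\mathcal Lu_s$. On each edge let

$$I_e^+=p_s(\sigma)w(\sigma\to\sigma'),\qquad I_e^-=p_s(\sigma')w(\sigma'\to\sigma).$$

The current is $I_e=I_e^+-I_e^-$ and the traffic is $A_e=I_e^++I_e^-$. With $\nabla_eu=u(\sigma')-u(\sigma)$, we define for any weights $\lambda_e(s)$

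$$R[\lambda]=\int_0^tds\sum_e\lambda_e(s)\,I_e\nabla_eu_s .$$

**Lemma.** *With $\gamma=\sqrt{\Lambda/2}$,*

$$|R[\lambda]|\le\gamma\sup|\lambda| , \tag{4}$$

$$\|\dot p_s\|_1\le\frac{\gamma}{s},\qquad \max_\sigma|\mathcal Lu_s(\sigma)|\le\frac{\gamma}{t-s}. \tag{5}$$

*Proof.* The Cauchy–Schwarz inequality gives

$$R[\lambda]^2\le\sup\lambda^2\int_0^tds\sum_e\frac{I_e^2}{A_e}\;\int_0^tds\sum_eA_e(\nabla_eu_s)^2 .$$

The last integrand equals $\frac{d}{ds}\langle p_s,u_s^2\rangle$, so its integral is at most 1. For the first integral we use

$$\sum_e\frac{I_e^2}{A_e}\le\frac12\sum_eI_e\ln\frac{I_e^+}{I_e^-}=-\frac12\frac{d}{ds}\Big\langle p_s,\ln\frac{p_s}{\pi}\Big\rangle .$$

The relative entropy on the right lies between $0$ and $\ln(1/\min\pi)\le\Lambda$. This proves Eq. (4).

Next, $R[1]=t\langle\dot p_t,f\rangle$. Since $t$ and $f$ are arbitrary, the first bound in Eq. (5) follows. Applying it to an initial state concentrated on one configuration gives the second. ∎

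The lemma does not by itself control a temperature change. Such a change also reweights the configurations, and it changes $\ln w$ by amounts proportional to the unbounded $B_e$.

## III. Bounds on the sensitivity to temperature changes

### A. Cumulative aging

**Theorem 1.** *For the dynamics of Eqs. (2) and (3), any $p_0$, any $t_{\rm w}>0$, and $t_{\rm eff}$ given by Eq. (1),*

$${\rm dist}\big(P_{T_1}(t_{\rm w}),P_{T_2}(t_{\rm eff})\big)\le\epsilon\equiv2\Lambda^{3/2}\,|\ln(T_1/T_2)| , \tag{6}$$

*where $\Lambda$ is evaluated at the lower temperature.*

The idea is to stretch the whole history logarithmically. Each edge then feels the temperature change only through the difference between its barrier and $T\ln s$ at the running time $s$. When this difference is large, the edge is either not yet active or already equilibrated.

*Proof.* Put $\tau_0=1$, fix $U=T\ln t$, and let $F(\beta)=\langle P_{1/\beta}(e^{\beta U}),f\rangle$ with $|f|\le1$. It suffices to show that

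$$\beta\,|F'(\beta)|\le4\Lambda^{3/2}. \tag{7}$$

Integrating over $\beta$ and maximizing over $f$ then gives Eq. (6).

By Duhamel's formula,

$$F'=\int_0^t\langle p_s,(\partial_\beta\mathcal L)u_s\rangle\,ds+Ut\,\langle p_t,\mathcal Lf\rangle .$$

The quantity $\langle p_s,\mathcal Lu_s\rangle=\sum_eI_e\nabla_eu_s$ does not depend on $s$, and $Ut=T\int_0^t(\ln s+1)\,ds$. The last term therefore equals $R[T(\ln s+1)]$. Moreover $\partial_\beta\ln w=E(\sigma)-B_e+\kappa_e$, where $\kappa_e=\partial_\beta\ln k_e$. Hence

$$F'=R_E+R[\kappa+Tz], \tag{8}$$

with

$$R_E=\int_0^t\langle p_s,E\,\mathcal Lu_s\rangle\,ds,\qquad z_e(s)=\ln s+1-\beta B_e .$$

We first bound $R_E$. We then divide the second term according to whether $z_e(s)$ lies inside, below or above the interval $[-D,D]$, where $D=2\Lambda+1$.

*(i) Reweighting of configurations.* By Eq. (5), the times $s<t/2$ contribute at most $(W/2)\gamma\ln2$ to $|R_E|$. For $s>t/2$ we use

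$$\langle p_s,E\mathcal Lu_s\rangle=-\frac{d}{ds}\langle p_s,Eu_s\rangle+\langle\dot p_s,Eu_s\rangle .$$

The two boundary terms together give at most $W$. By Eq. (5), the last term integrates to at most $(W/2)\gamma\ln2$. Thus

$$|R_E|\le W(1+\gamma\ln2). \tag{9}$$

*(ii) Edges with $|z|\le D$.* The lemma gives

$$\big|R[\kappa+Tz\,1_{|z|\le D}]\big|\le\gamma\,(W/2+TD). \tag{10}$$

*(iii) Blocked edges, $z<-D$.* Equations (2) and (3) imply $|I_e|\le e^{\beta W-\beta B_e}$, and $|\nabla_eu|\le2$. On each edge we change variables using $e^{-\beta B_e}ds=e^{z-1}dz$. There are $N2^{N-1}\le e^N$ edges, so

$$\big|R[z\,1_{z<-D}]\big|\le2e^{\Lambda}\int_{-\infty}^{-D}|z|\,e^{z-1}dz=4(\Lambda+1)e^{-\Lambda-2}<0.4 . \tag{11}$$

*(iv) Equilibrated edges, $z>D$.* These edges have large rates, and we must show that they carry little current. Introduce $\rho=p_s/\pi$ and the conductance

$$G_e=\pi(\sigma)w(\sigma\to\sigma')\ge2^{-N-1}e^{-\beta W}e^{-\beta B_e}.$$

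Detailed balance gives $I_e=G_e[\rho(\sigma)-\rho(\sigma')]$.

Suppose that $\rho(\sigma)>\rho(\sigma')$, and let $S$ be the set of configurations with $\rho\ge\rho(\sigma)$. Every current across the boundary of $S$ points outward, and $I_e$ is one of them. Consequently

$$|I_e|\le-\dot p_s(S)\le\tfrac12\|\dot p_s\|_1\le\frac{\gamma}{2s}.$$

We also have $\frac{d}{ds}\langle\pi,u_s^2\rangle=2\sum_eG_e(\nabla_eu_s)^2$, so that $\int_0^tds\sum_eG_e(\nabla_eu_s)^2\le\frac12$.

We now apply the Cauchy–Schwarz inequality with the weights $G_e$, and use $e^{\beta B_e}ds/s^2=e^{1-z}dz$:

$$R[z\,1_{z>D}]^2\le\frac12\sum_e\int_0^t ds\,1_{z>D}\,\frac{z^2I_e^2}{G_e}\le\frac{\gamma^2}{8}\,N4^Ne^{\beta W}\int_D^\infty z^2e^{1-z}dz .$$

The last integral equals $[(2\Lambda+2)^2+1]e^{-2\Lambda}\le17\Lambda^2e^{-2\Lambda}$. Since $N4^Ne^{\beta W}\le e^{2\Lambda}$,

$$\big|R[z\,1_{z>D}]\big|\le\sqrt{17/8}\;\gamma\Lambda<1.46\,\gamma\Lambda . \tag{12}$$

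The barriers have dropped out of all four estimates. Inserting Eqs. (9)–(12) in Eq. (8) and using $\beta W\le\Lambda-1$, we obtain

$$\beta|F'|\le(\Lambda-0.6)+4.66\,\gamma\Lambda\le(0.5+3.3)\,\Lambda^{3/2}.$$

This proves Eq. (7). ∎

Theorem 1 is not perturbative in the change of time scale. At fixed $\epsilon$, the ratio $t_{\rm eff}/t_{\rm w}$ can be arbitrarily large.

Equation (1) is also the only time map with this property, up to a small relative error. To see this, take one polarized particle in zero field with barrier $T_1\ln(t_{\rm w}/\tau_0)$. Its mean moment is $e^{-1}$ after $t_{\rm w}$ at $T_1$, and it is $e^{-t'/t_{\rm eff}}$ after a time $t'$ at $T_2$.

### B. Transient relaxation

Let the system be aged for $t_{\rm w}$ at $T_1$ and then shifted to $T_2$. From that moment it evolves with the same rates as a reference system of age $t_{\rm eff}$. At any time $t$ after the shift,

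$${\rm dist}\big(p(t),P_{T_2}(t_{\rm eff}+t)\big)\le\epsilon ,$$

and the left side is non-increasing in $t$.

Let $\varphi(\sigma)$ be the mean out-of-phase signal recorded in a measurement at $T_2$ that starts from $\sigma$. It depends on the probe, but not on $T_1$, $t_{\rm w}$ or $t$. Averaging it over the two states gives

$$\big|\chi''(t)-\chi''_{\rm ref}(t_{\rm eff}+t)\big|\le2\epsilon\max|\varphi| . \tag{13}$$

The transient is thus at most linear in $\Delta T$, with a coefficient independent of the waiting time. Since $\epsilon$ is symmetric in $T_1$ and $T_2$, the two branches of a twin temperature-shift experiment [16] obey Eq. (1) to the same accuracy.

The chaotic parameter used in simulations [4] is controlled as well. Let $Q_{ab}$ be the mean square overlap between independent copies in the aged states $a,b\in\{1,2\}$ of Theorem 1, and let $X=Q_{12}/\sqrt{Q_{11}Q_{22}}$. Then $Q_{ab}=\sum_{ij}C^a_{ij}C^b_{ij}$, where $C^a_{ij}=\langle\sigma_i\sigma_j\rangle_a/N$. Each entry satisfies $|C^1_{ij}-C^2_{ij}|\le2\epsilon/N$, so $Q_{11}+Q_{22}-2Q_{12}\le4\epsilon^2$. It follows that

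$$1-X\le\frac{2\epsilon^2}{\sqrt{Q_{11}Q_{22}}}.$$

### C. Cooling-rate effects

Consider a history that visits $T_1,\dots,T_k$ for arbitrary durations. Let $t_{\rm eff}$ grow at unit rate between the steps and be transformed by Eq. (1) at each step. Put $\mathcal V=\sum_m|\ln(T_{m+1}/T_m)|$. Then

$${\rm dist}\big(p,P_{T_k}(t_{\rm eff})\big)\le2\Lambda^{3/2}\,\mathcal V , \tag{14}$$

with $\Lambda$ taken at the lowest temperature.

The proof is by induction. The distance from the current reference state does not grow between steps. At a step, Theorem 1 and the triangle inequality allow the reference to be replaced at a cost of at most $2\Lambda^{3/2}|\ln(T_{m+1}/T_m)|$.

Equation (14) covers temperature cycles and, in the limit of small steps, continuous ramps. Within this error, the cooling rate acts through the single variable $U=T\ln(t_{\rm eff}/\tau_0)$, which obeys $\dot U=(T/\tau_0)e^{-U/T}$.

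### D. Macroscopic samples

We now take a sample of any size in $d$ dimensions, with heat-bath dynamics and pair couplings $J_{ij}$. Let $f$, with $|f|\le1$, depend on a fixed finite set of spins. Surround this set by a box of side $\ell$. We assume bounded density, bounded fields, and dipolar or bounded finite-range couplings, so that the isolated box has $\Lambda_\ell\le C\ell^d$. Here and below, $c$ and $C$ are positive constants independent of the sample size.

Let $\eta(\ell)$ be the change in $\langle f\rangle$ when all couplings between the box and its exterior are switched off from the start. We take the larger of its values for the actual history and for the isothermal reference. Applying Eq. (14) to the isolated box gives

$$\big|\langle f\rangle-\langle f\rangle_{\rm ref}\big|\le2\eta(\ell)+4\Lambda_\ell^{3/2}\,\mathcal V . \tag{15}$$

Define the dynamic length $L_a$ as the smallest $\ell$ with $\eta(\ell)\le a$. If a deviation $3a$ from cumulative aging occurs, Eq. (15) forces

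$$L_a\ge c\,(a/\mathcal V)^{2/(3d)} . \tag{16}$$

This holds in any phase and at any time. Rejuvenation after a small shift is therefore evidence of a large length, in the spirit of the length–time inequalities of Ref. [17].

In two regimes $\eta$ can be bounded explicitly by standard coupling arguments [18]. We run the full and the isolated systems with the same initial spins, update times and random numbers.

*(a) Moderate coupling, all times.* Suppose that $\alpha=\beta\sup_i\sum_j|J_{ij}|<1$ at the lowest temperature. Let $\Delta_i$ be the probability that the two copies disagree at site $i$, and put $\Delta_j=1$ outside the box. Inside the box,

$$\tau_i\dot\Delta_i\le-\Delta_i+\beta\sum_j|J_{ij}|\Delta_j .$$

Choose an increasing function $\phi$ such that $\phi(0)=1$, $\phi(r+r')\le\phi(r)\phi(r')$, and $\beta\sum_j|J_{ij}|\phi(r_{ij})\le1$ for all $i$. Let $d_i$ be the distance from $i$ to the exterior. Since $d_i\le d_j+r_{ij}$, the function $1/\phi(d_i)$ is a stationary supersolution. Hence $\Delta_i\le1/\phi(d_i)$ at all times, whatever the $\tau_i$.

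For finite-range couplings we may take $\phi=e^{cr}$. Choosing $\ell\propto\ln(1/\mathcal V)$ in Eq. (15) gives, for small $\mathcal V$,

$$\big|\langle f\rangle-\langle f\rangle_{\rm ref}\big|\le C\,\mathcal V\,\ln^{3d/2}(1/\mathcal V). \tag{17}$$

For a monolayer of hard particles with the full dipolar interaction, we may take $\phi=(1+cr)^b$ with any $b<1$. Choosing $\ell=\mathcal V^{-1/(3+b)}$ gives the bound $C\,\mathcal V^{b/(3+b)}$. Both bounds are uniform in time, barriers and sample size.

*(b) Arbitrary coupling strength, enough blocked particles.* Take finite-range couplings on a periodic lattice, with independent and identically distributed barriers. Each particle has then been updated at least once, independently of the others, with probability

$$q=1-\overline{\exp\big(-{\textstyle\int}dt/\tau_i\big)} ,$$

where the bar is the average over barriers.

A disagreement can reach the support of $f$ only along a chain of updated particles that starts near the boundary of the box. Suppose that, for both histories, $q$ stays below a fixed value smaller than the site-percolation threshold of the interaction graph. The probability of such a chain is then at most $Ce^{-c\ell}$ [19]. Thus Eq. (17) holds for the barrier average of its left side.

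### E. Larger temperature changes

Theorem 1 loses its force when $\Delta T/T$ exceeds $N^{-3/2}$. We now show that cumulative aging can really fail at that scale, even if Eq. (1) is replaced by any other effective time.

**Theorem 2.** *For each $d\ge2$ there is a $d$-dimensional lattice model with $N=5n$ spins, whose short-range pair couplings and fields do not depend on $n$, with the following property. Use heat-bath dynamics and start from infinite temperature. Let $T_1=1$ and $1/T_2=1+\delta$, with $n$ large and $0<\delta\le1/n$. Then the barriers and $t_{\rm w}$ can be chosen so that*

$$\inf_{t'\ge0}\,{\rm dist}\big(P_{T_1}(t_{\rm w}),P_{T_2}(t')\big)\ge1-\frac{C}{N^3\delta^2}. \tag{18}$$

In this model a ferromagnet near phase coexistence sets the flip rate of $n$ slow spins, and these spins record that rate with precision $n^{-1/2}$.

*Proof.* Take a periodic hypercubic lattice of even side with $n$ cells. Place five spins $g_j,a_j,b_j,x_j,y_j$ in each cell, and let

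$$E=-J_0\sum_{\langle jk\rangle}g_jg_k-\sum_j\big[J_1(1+g_j)(a_j+b_j)+x_j(a_j-b_j)+x_j+y_j-Hg_j\big].$$

The constants $J_0$ and $J_1$ are large and fixed. The spins $g,a,b$ have no anisotropy barrier, while $x$ and $y$ have the barrier $B$.

*(i) The fast spins.* Summing over $a_j$ and $b_j$ gives, for $g_j=\pm1$,

$$Z_+=2(\cosh4\beta J_1+\cosh2\beta),\qquad Z_-=2(1+\cosh2\beta).$$

Neither factor depends on $x_j$. Whatever the slow spins are, the $g_j$ therefore form an Ising ferromagnet in the reduced field

$$\theta(\beta)=\tfrac12\ln(Z_+/Z_-)-\beta H .$$

Choose $H$ so that $\theta(1)=0$. Then $\theta'(1)=(S_--S_+)/2$, where $S_\pm=\ln Z_\pm-\beta\,\partial_\beta\ln Z_\pm$ is the entropy of the pair $(a_j,b_j)$. As $J_1\to\infty$, $S_+$ tends to zero while $S_->0$ is unchanged. For large $J_1$ we thus have $c\delta\le\theta(1+\delta)\le C\delta$.

Let $M=\sum_jg_j$. For large $J_0$, the Peierls argument gives $\langle M^2\rangle_0\ge n^2/2$ in zero field, uniformly in $n$ [20]. At $\beta=1+\delta$ with $n\delta\le1$, it follows that

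$$\langle g_j\rangle=\frac{\langle M\sinh\theta M\rangle_0}{n\,\langle\cosh\theta M\rangle_0}\ge\frac{\theta n}{2\cosh\theta n}\ge c\,n\delta . \tag{19}$$

At $\beta=1$, $\langle g_j\rangle=0$.

*(ii) The slow spins.* Put $v=te^{-\beta B}/\tau_0$, and let $B\to\infty$ at fixed $n$. We use the averaging theorem for finite Markov chains [21]. If the fast dynamics is irreducible for each slow configuration, the slow marginal converges to that of the chain whose rates are averaged over the fast equilibrium. The convergence is uniform on bounded intervals of $v$.

By step (i), the averaged flip rate of $x_j$ depends on $x_j$ alone. In the limit, the $x_j$ and $y_j$ are therefore independent two-state systems. Their means are

$$m_x=(1-e^{-\Gamma v})\tanh\beta,\qquad m_y=(1-e^{-v})\tanh\beta ,$$

where

$$\Gamma=\tfrac12(\Gamma_++\Gamma_-)+\tfrac12(\Gamma_+-\Gamma_-)\langle g_j\rangle,\qquad \Gamma_g=1-\tfrac12\big[\Theta(+,g)-\Theta(-,g)\big].$$

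Here $\Theta(x,g)$ is the average of $\tanh\beta(1+a_j-b_j)$ given $x_j=x$ and $g_j=g$. The rates $\Gamma_\pm$ are positive, smooth in $\beta$ and independent of $n$.

For $g=-1$, the spins $a_j$ and $b_j$ feel the fields $x$ and $-x$. Then $\Theta(+,-)>\Theta(-,-)$, so that $\Gamma_-<1$, independently of $J_1$. For $g=+1$ and $J_1\to\infty$, both spins are polarized and $\Gamma_+\to1$. Hence $\Gamma_+>\Gamma_-$ for large $J_1$. For large $n$, Eq. (19) now yields

$$\Gamma(1+\delta)-\Gamma(1)\ge c\,n\delta . \tag{20}$$

*(iii) No age matches.* Choose $t_{\rm w}$ so that $v=1$ at $T_1$. The resulting point $(m_x,m_y,\beta)$ does not depend on $n$. In a fixed neighborhood of this point,

$$\Gamma=\frac{\ln(1-m_x/\tanh\beta)}{\ln(1-m_y/\tanh\beta)}$$

is a Lipschitz function of $(m_x,m_y,\beta)$. By Eq. (20), for large $n$ and every age at $T_2$, at least one of $m_x$ and $m_y$ differs from its value at $T_1$ by an amount $\mu\ge c\,n\delta$. If the new point lies outside the neighborhood, this is immediate from $n\delta\le1$.

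The corresponding empirical magnetization has variance at most $1/n$ in each state. Chebyshev's inequality, with the threshold halfway between the two means, gives

$${\rm dist}\ge1-\frac{8}{n\mu^2}\ge1-\frac{C}{n^3\delta^2}.$$

Finally, take $B$ finite but so large that the averaging error is below $1/(n^3\delta^2)$ for $v\le2$. For $v>2$, the isolated spins $y_j$ alone give $\mu\ge c$, for every $B$. This proves Eq. (18). ∎

Equilibrium states are much less sensitive. For $|f|\le1$ we have $|\partial_\beta\langle\pi,f\rangle|=|{\rm Cov}(f,E)|\le W/2$, so that

$${\rm dist}(\pi_{T_1},\pi_{T_2})\le W\delta/4 .$$

In the range $N^{-3/2}\ll\delta\ll N^{-1}$, the two Gibbs states of this model are thus indistinguishable. Its aged states can nevertheless be told apart almost with certainty, for every choice of effective age.

## IV. Discussion

Table I compares the present result with earlier statements about temperature shifts.

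**Table I.** Results on the sensitivity of aging to temperature changes.

| Approach | Systems | Times | Control of the error |
|---|---|---|---|
| Experiment and droplet theory [3] | Fe$_3$N sample | Laboratory window | Empirical |
| Simulations [4,5,9] | Specific models | Finite window | Numerical |
| Large deviations [10] | Fixed landscape | $T\ln t$ fixed | Only as $T\to0$ |
| Perturbation bounds [11,12] | General | All | Grows with activity or equilibration time |
| Theorems 1 and 2 | Any energies and barriers | All | $2\Lambda^{3/2}\lvert\ln(T_1/T_2)\rvert$, optimal power of $N$ |

The explanation given in Ref. [3] is that aging must be cumulative on sufficiently short lengths. Theorem 1 proves this for isolated domains with

$$\ell\ll(T/\Delta T)^{2/(3d)},$$

and it derives both Eq. (1) and a linear bound on the transient. A single flip time is not needed. Particles with different barriers change speed by very different factors in a shift, but this does not enlarge the bound.

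Theorem 2 shows that the relevant length cannot in general be identified with the equilibrium overlap length. Gibbs states always remain close up to $\ell\sim(T/\Delta T)^{1/d}$, whereas aged states can separate on a parametrically shorter scale.

The results have the following limits.

- The bound is a worst case. It is numerically empty for the 4 K shifts of Ref. [3], and typical spin glasses are expected to have a much larger overlap length.
- Optimality is proved for the state of a whole domain, with barriers that grow with its size. It is not claimed for the local inequality (16).
- We bound the amplitude of the transient, but do not show that it ends at $t\approx t_{\rm eff}$.
- For a macroscopic three-dimensional dipolar sample, Eqs. (15) and (16) hold, but we have no bound on the growth of $L_a$ with time.

## V. Conclusion

The $T\ln(t/\tau_0)$ law of cumulative aging holds for interacting superspins at finite temperature, with an explicit error that is independent of the waiting time and of all energy barriers. The result extends to temperature cycles and ramps, and to macroscopic samples in two explicit regimes. Rejuvenation requires a length at least of order $(T/\Delta T)^{2/(3d)}$. For the state of a domain, this exponent cannot be improved without further assumptions on the system.
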